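\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}
\allowdisplaybreaks
\begin{document}

\title[Stability with Three Peaks and Chaos with Four]
{Global Stability with Three Peaks and Chaos with Four for a Nonlocal Population Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the long-time behavior of a diffusing population that competes through one weighted total density, when the coefficients are fixed and the diffusion rate is small. The equation has a unique positive steady state but no comparison principle, and its dynamics may involve several exponentially long time scales. We prove that the steady state is linearly stable and attracts every positive solution whenever the local growth ratio has at most three global maximum points, all interior and nondegenerate. Nothing is required of the competition coefficients beyond smoothness and positivity. The number three is optimal. On every smooth bounded domain there are fixed smooth coefficients with four maximum points for which the steady state is unstable and the dynamics has positive topological entropy at arbitrarily small diffusion rates. On suitable domains of any dimension at least two, this happens at every sufficiently small diffusion rate.
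\end{abstract}

\maketitle

\section{Introduction}

A population limited by a single shared resource is expected to settle near the traits, or locations, that tolerate the heaviest use of that resource. When several of them are equally good, mutation or dispersal decides how the population is divided among them. We ask whether this division reaches an equilibrium in the model
\begin{equation}\label{model}
\begin{cases}
\partial_tu=d\Delta u+u\Big(a(x)-b(x)\displaystyle\int_\Omega c(y)u(t,y)\,dy\Big),&t>0,\ x\in\Omega,\\
\partial_\nu u=0,&t>0,\ x\in\partial\Omega .
\end{cases}
\end{equation}
Here $\Omega\subset\R^N$ is a smooth bounded domain, $a$ is the intrinsic growth rate, $c$ is the rate of consumption, and $b$ is the sensitivity to depletion of the resource. Throughout,
\begin{equation}\label{coef}
a,b,c\in C^\infty(\overline\Omega)\text{ do not depend on }d,\qquad b,c>0\text{ on }\overline\Omega .
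\end{equation}

For constant $b$, the positive steady state attracts all positive solutions whenever it exists; see Magal and Webb \cite{MW} and Coville \cite{Co}, who also treats small perturbations of this case. Lorenzi and Pouchol \cite{LP} studied, again for constant $b$, which of several fitness peaks are selected as $d\to0$. For variable $b$, the Hamilton--Jacobi approach \cite{PB,BMP} describes solutions over times of order $d^{-1/2}$, which does not determine their limit as $t\to\infty$ at fixed $d$. Calsina and Cuadrado \cite{CC} obtained local stability results for related equations with rare integral mutations. Coville and Girardin \cite{CG} gave abstract stability criteria and an unstable example with three discrete types.

The closest work is that of Lou and Xin \cite{LX}. They proved linear stability for large $d$, and for small $d$ under hypotheses that make $b$ constant near or on the maximum set of $a/b$. They also used tunneling among three wells to produce Hopf bifurcations in one dimension. In that construction $a$ and $c$ vary with $d$, and the equilibrium value of $\int cu$ is exponentially small. This leaves two questions about a fixed environment with small diffusion. Do solutions converge when $b$ takes different values at the peaks? If they need not, how many peaks does it take?

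We answer both for nondegenerate interior peaks. With at most three peaks, every positive solution converges to the steady state. Four peaks already allow chaos. The reason is that, in a fixed environment, $\int cu$ relaxes much faster than mass moves between peaks. Hence $k$ peaks lead to a flow on a simplex of dimension $k-1$. This flow has a Dulac function, which excludes cycles for $k\le3$. For $k=4$ it can have a horseshoe.

The proofs have three ingredients. The first is a reduction to the simplex that applies to every solution for all large times. It starts from a variant of the almost-monotonicity estimate of Perthame and Barles \cite{PB}, and its errors are small relative to the amplitude of the oscillation under study. As a result, the convergence proof needs no tunneling asymptotics. (See \cite{Sa} for a multiple-well reduction of nonlinear Schr\"odinger equations, and \cite{CCY} for the use of Dulac's criterion in a model with two types.) The second ingredient is a homoclinic loop of Shilnikov type \cite{Sh} in a piecewise linear limit of the four-peak flow. Piecewise linear examples of such loops go back to \cite{ACT}, and we extract chaos by following curves, as in \cite{KY,Wa}. The third is a family of exactly solvable wells, for which the interaction matrix of Helffer and Sj\"ostrand \cite{HS} can be computed by hand and prescribed with coefficients independent of $d$.

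Section~\ref{s:main} states the results. Section~\ref{s:red} contains the reduction, Section~\ref{s:stab} the proof of global stability, and Section~\ref{s:chaos} the construction with four peaks.

\section{Preliminaries and main results}\label{s:main}

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Omega)$. A \emph{solution} always has a continuous, nonnegative, nonzero initial value. Solutions are global, bounded, and positive for $t>0$. Put
\[
r=a/b,\qquad r_*=\max_{\overline\Omega}r,\qquad M=\{x\in\overline\Omega:r(x)=r_*\}.
\]

\medskip\noindent\textbf{(H).} \emph{We have $r_*>0$ and $M=\{x_1,\dots,x_m\}\subset\Omega$, and each $D^2r(x_j)$ is negative definite.}
\medskip

Under (H), set
\[
b_j=b(x_j),\qquad \Gamma_j=\operatorname{tr}\Big(-\frac{D^2r(x_j)}{2b_j}\Big)^{1/2}.
\]
The peaks with the smallest $\Gamma_j$ are called \emph{dominant}. We number them $x_1,\dots,x_k$, so that $k\le m$.

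Let $\lambda_d$ be the principal eigenvalue of $d\Delta\psi+a\psi=\lambda b\psi$ with Neumann condition. Under (H), $\lambda_d\to r_*$ as $d\to0$. For small $d$ there is therefore exactly one positive steady state $u_d^*$, namely the principal eigenfunction with $\langle c,u_d^*\rangle=\lambda_d$. The linearization at $u_d^*$ is
\[
\mathcal L_df=Af-bu_d^*\int_\Omega cf,\qquad A=d\Delta+a-\lambda_db,
\]
with Neumann condition. The steady state is \emph{linearly stable} if all eigenvalues of $\mathcal L_d$ have negative real part, and \emph{linearly unstable} if one has positive real part.

\begin{theorem}\label{t:stable}
Assume \eqref{coef} and \textup{(H)}, and suppose that at most three peaks are dominant, as is the case if $m\le3$. Then there is $d_0>0$ such that, for $0<d<d_0$, the steady state $u_d^*$ is linearly stable and every solution of \eqref{model} converges to $u_d^*$ in $C(\overline\Omega)$ as $t\to\infty$.
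\end{theorem}

We call \eqref{model} \emph{chaotic} if there is a compact invariant set of positive functions in $C(\overline\Omega)$ on which the time-one map has positive topological entropy.

\begin{theorem}\label{t:chaos}
In each of the following situations there are positive $a,b,c\in C^\infty(\overline\Omega)$, independent of $d$ and satisfying \textup{(H)} with $m=4$, such that $u_d^*$ is linearly unstable and \eqref{model} is chaotic for the stated values of $d$.
\begin{enumerate}
\item[(i)] $\Omega$ is any smooth bounded domain in $\R^N$, $N\ge1$, and $d$ runs through a suitable sequence tending to zero.
\item[(ii)] $N\ge2$ is arbitrary, $\Omega\subset\R^N$ is a suitable smooth bounded domain, and $d>0$ is any sufficiently small number.
\end{enumerate}
\end{theorem}

Thus the number three in Theorem~\ref{t:stable} is optimal on every domain. We do not claim that the chaotic set is an attractor, and we do not know whether (ii) holds for $N=1$. Degenerate maxima and maxima on the boundary are not treated here.

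\section{Semiclassical reduction of the dynamics}\label{s:red}

In this section (H) holds and $k$ is arbitrary. Put
\[
h=\sqrt d,\qquad\rho=r_*-r,\qquad V=b\rho,\qquad\theta_d=r_*-\lambda_d,
\]
and, for a solution $u$,
\[
\theta(t)=r_*-\langle c,u(t)\rangle,\qquad\sigma(t)=\theta(t)-\theta_d .
\]
Then $A=d\Delta-V+\theta_db$ and
\begin{equation}\label{eq}
\partial_tu=d\Delta u+b(\theta-\rho)u=Au+\sigma bu .
\end{equation}
Positive constants $C,\delta$ do not depend on $d$ or on the solution, and $o(\cdot)$ refers to $d\to0$. In a statement made ``for large $t$'', the starting time may depend on both $d$ and the solution.

Integration of \eqref{model} gives a logistic inequality, so $\|u(t)\|_{L^1}\le C$ for large $t$. Since $\langle u,u_d^*\rangle$ is bounded and has derivative $\sigma\langle bu,u_d^*\rangle$, we also have
\begin{equation}\label{liminf}
\liminf_{t\to\infty}\sigma(t)\le0 .
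\end{equation}

The oscillator $\mathcal H_j=-\Delta+\frac12D^2V(x_j)y\cdot y$ on $\R^N$ has lowest eigenvalue $b_j\Gamma_j$. Let $\omega_j$ be its positive normalized Gaussian eigenfunction, and let $\omega_j^d(x)=h^{-N/4}\omega_j((x-x_j)/\sqrt h)$. We use the harmonic approximation \cite[Theorem~1.1]{Si}: if $\vartheta_d/h\to\vartheta$, then for each $l$ the $l$-th eigenvalue of $h^{-1}(-d\Delta+V-\vartheta_db)$ tends to the $l$-th eigenvalue of $\bigoplus_{j\le m}(\mathcal H_j-\vartheta b_j)$. Its proof by localization applies unchanged to the Neumann problem, because $V>0$ on $\partial\Omega$. Consequently $\theta_d/h\to\Gamma_1$, the $k$ largest eigenvalues of $A$ are $o(h)$, and the others are at most $-\delta h$.

Let $\varphi=\dist(\cdot,M)/\sqrt h$ and $\|f\|_*=\|e^\varphi f\|$. We have $C^{-1}h\varphi^2\le V\le Ch\varphi^2$ and $d|\nabla\varphi|^2\le h$. For real $f\in D(A)$, $|\sigma|\le Ch$ and $l=1,2$, integration by parts therefore gives
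\begin{equation}\label{energy}
\langle(A+\sigma b)f,e^{2l\varphi}f\rangle\le\int_\Omega(Ch-V)e^{2l\varphi}f^2\le-h\|e^{l\varphi}f\|^2+Ch\|f\|^2 .
\end{equation}

\subsection{A priori estimates}

We first adjust the coefficients to the boundary condition. Let $\ell=h^{2/3}$ and fix $\chi\in C_c^\infty([0,1))$ with $\chi(s)=s$ near $0$. For $f\in\{b,c,\rho\}$, let $f_\nu$ be a smooth extension of $\partial_\nu f$ and put $\tilde f=f+\ell\chi(\dist(\cdot,\partial\Omega)/\ell)f_\nu$. Since $\rho>0$ on $\partial\Omega$ and $d/\ell=\ell^2$,
\begin{equation}\label{tilde}
\partial_\nu\tilde f=0,\quad|\tilde f-f|\le C\ell\rho,\quad|\nabla\tilde f|\le C,\quad d|\Delta\tilde f|\le C(d+\ell^2\rho).
\end{equation}
Products of these functions obey the same bounds. Define
\[
\kappa=\int\tilde b\tilde cu,\qquad q=\frac1\kappa\int\tilde b\tilde c\tilde\rho u,\qquad\tilde\theta=r_*-\int\tilde cu,
\]
and write $R=b(\theta-\rho)$ and $\tilde R=\tilde b(\tilde\theta-\tilde\rho)$. For large $t$, \eqref{tilde} gives $|\tilde\theta-\theta|\le C\ell q$, $|R-\tilde R|\le C\ell(\rho+q)$, and
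\begin{equation}\label{fast}
\tilde\theta'=-\kappa\big(\tilde\theta-q+O(d+\ell q)\big).
\end{equation}
Moreover $\int^\infty\kappa\,dt=\infty$. Indeed, $\|u\|_{L^1}$ has bounded logarithmic derivative, and by \eqref{liminf} it does not tend to zero.

\begin{lemma}\label{l:apriori}
For small $d$, every solution satisfies $q+|\theta|\le Ch$ for large $t$.
\end{lemma}

\begin{proof}
By \eqref{fast} it suffices to bound $\bar q=\limsup_{t\to\infty}q$. Clearly $\bar q\le C$. Suppose that $\bar q/h\to\infty$ along a sequence of solutions with $d\to0$. Then $\eta=h+\ell\bar q^{1/2}$ satisfies $\eta=o(\bar q)$ and $\eta^2=o(h\bar q)$. For large $t$ we have $\int(R-\tilde R)^2u\le C\kappa\eta^2$.

Put $J=\kappa(\tilde\theta-q)=\int\tilde c\tilde Ru$. By \eqref{tilde}, \eqref{fast} and $4R\tilde R\ge-(R-\tilde R)^2$,
\[
J'=\kappa\tilde\theta'+\int\tilde c\tilde RRu+O(\kappa\eta^2)\ge-\kappa(J+C\eta).
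\]
Hence $J\ge-C\eta$ for large $t$. Similarly,
\[
\kappa q'=\int\tilde b\tilde c(\tilde\rho-q)Ru+O(\kappa\eta^2).
\]
Insert $R=-\tilde b(\tilde\rho-q)+\tilde b(\tilde\theta-q)+(R-\tilde R)$ and use Young's inequality to obtain
\[
q'\le C\big((\tilde\theta-q)^2+\eta^2\big).
\]
By \eqref{fast} there is a constant $K$ such that $\tilde\theta'\le0$ whenever $\tilde\theta-q\ge K\eta$. Let $F=\max\{\tilde\theta,q+K\eta\}$. At large times with $\tilde\theta\le r_*/2$ we have $\kappa\ge C^{-1}$, hence $\tilde\theta-q\ge-C\eta$, and therefore
\begin{equation}\label{F}
|F-\theta|\le C\eta,\qquad F'\le C\eta^2\quad\text{a.e.}
\end{equation}

By \eqref{liminf} and \eqref{F}, $F\le C\eta=o(\bar q)$ at arbitrarily large times. Also $F\ge\bar q$ at arbitrarily large times. Fix a small $\delta>0$. There is an arbitrarily late interval $[t_0,t_1]$ on which $F$ passes from $\delta\bar q$ to $2\delta\bar q$ and stays between these values. By \eqref{F},
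\begin{equation}\label{long}
\theta\ge\delta\bar q/2\ \text{ on }[t_0,t_1],\qquad h(t_1-t_0)\ge\frac{\delta h\bar q}{C\eta^2}\to\infty .
\end{equation}

We show that the population near $M$ would grow too much on this interval. Choose $\varrho>0$ so that the closed balls of radius $\varrho$ about the peaks are disjoint and lie in $\Omega$. For a large fixed $L$, the function $\Phi=(e^{-L\varphi^2}-e^{-L\varrho^2/h})^+$ satisfies $d\Delta\Phi\ge(V-Ch)\Phi$ in the sense of distributions, because $d\Delta e^{-L\varphi^2}=h(4L^2\varphi^2-2NL)e^{-L\varphi^2}$ in these balls. Thus $\langle u,\Phi\rangle'\ge C^{-1}\bar q\langle u,\Phi\rangle$ on $[t_0,t_1]$. Since $q(t_0)\le\delta\bar q$, Chebyshev's inequality shows that $u(t_0)$ has mass at least $C^{-1}$ in $\{\tilde\rho\le2\delta\bar q\}$. For small $\delta$ this set lies within distance $\varrho/2$ of $M$, so $\langle u(t_0),\Phi\rangle\ge C^{-1}e^{-C\bar q/h}$. As $\langle u,\Phi\rangle\le C$, we obtain $t_1-t_0\le C/h$, contrary to \eqref{long}.
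\end{proof}

\begin{lemma}\label{l:small}
We have $\limsup_{t\to\infty}|\sigma(t)|=o(h)$, uniformly over all solutions.
\end{lemma}

\begin{proof}
Lemma~\ref{l:apriori}, comparison, and the heat kernel bound give
\[
u(t)\le Ce^{h\Delta}u(t-1/h)\le Ch^{-N/2}
\]
for large $t$. Hence $\|u\|\le Ch^{-N/4}$, and \eqref{energy} gives $\|u\|_*\le Ch^{-N/4}$ for large $t$.

Take a sequence of solutions with $d\to0$, and times $t_d$ such that all these bounds hold for $t\ge t_d-h^{-2}$. By parabolic regularity, along a subsequence,
\[
h^{N/2}u(t_d+s/h,x_j+\sqrt h\,y)\to U_j(s,y)\ge0
\]
locally uniformly on $\R\times\R^N$, for $1\le j\le m$. The weighted bound controls the tails. Thus $q(t_d+s/h)/h$ converges locally uniformly to a bounded continuous function $\Theta(s)$, and the masses $n_j=c(x_j)\int U_j\,dy$ have sum $r_*$. By \eqref{fast} and $\kappa\ge C^{-1}$, also $\theta(t_d+s/h)/h\to\Theta(s)$ locally uniformly. Therefore
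\[
\partial_sU_j=-\mathcal H_jU_j+b_j\Theta U_j,\qquad U_j(s)=e^{b_j\int_0^s\Theta}\sum_Ee^{-Es}w_{j,E},
\]
where $w_{j,E}\in\ker(\mathcal H_j-E)$. As $U_j$ is bounded in $L^2$ for $s\le0$, the sum is finite. If $U_j\ne0$, letting $s\to-\infty$ shows that its highest nonzero mode is nonnegative. That mode is then the ground state. Hence $n_j'=b_j(\Theta-\Gamma_j)n_j$, and differentiating $\sum n_j=r_*$ yields
\begin{equation}\label{select}
\Theta=\frac{\sum b_j\Gamma_jn_j}{\sum b_jn_j}\ge\Gamma_1,\qquad
\Theta'=-\frac{\sum b_j^2(\Theta-\Gamma_j)^2n_j}{\sum b_jn_j}.
\end{equation}

The first relation gives $\liminf_{t\to\infty}\sigma\ge-o(h)$. Suppose that $\limsup_{t\to\infty}\sigma\ge\delta h$ along a sequence. Choose $\Gamma_1<\mu<\mu'<\Gamma_1+\delta$ with $\mu\notin\{\Gamma_1,\dots,\Gamma_m\}$. By \eqref{liminf} there are arbitrarily late intervals $[t_d,t_d']$ on which $\theta/h$ passes from $\mu$ to $\mu'$ without going below $\mu$. By locally uniform convergence, $h(t_d'-t_d)$ stays away from zero. So $\Theta(s)\ge\Theta(0)=\mu$ for small $s>0$, whereas \eqref{select} gives $\Theta'(0)<0$.
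\end{proof}

\subsection{The reduced equation}

Let $P$ be the spectral projection of $A$ for its $k$ largest eigenvalues, and let $Q=I-P$. For $j\le k$, the function $\omega_j^d$, cut off near $\partial\Omega$, has residual $o(h)$ under $A$. So $\|Q\omega_j^d\|\to0$. Hence $\operatorname{Ran}P$ has a real orthonormal basis $e_1,\dots,e_k$ with $\|e_j-\omega_j^d\|\to0$. We call such a basis \emph{adapted}. Define
\begin{gather*}
G_d=(\langle Ae_i,e_j\rangle)_{i,j},\qquad B=\diag(b_1,\dots,b_k),\qquad\gamma_j=c(x_j)\int_{\R^N}\omega_j,\\
\Sigma=\{\xi\in[0,\infty)^k:\gamma\cdot\xi=r_*\}.
\end{gather*}
For a $k\times k$ matrix $G$, put
\begin{equation}\label{field}
s_G(\xi)=-\frac{\gamma\cdot G\xi}{\gamma\cdot B\xi},\qquad
f_G(\xi)=G\xi+s_G(\xi)B\xi=\Pi(\xi)G\xi,
\end{equation}
where $\Pi(\xi)=I-B\xi\gamma^T/(\gamma\cdot B\xi)$. If the off-diagonal entries of $G$ are nonnegative, then $\Sigma$ is forward invariant under $f_G$. If $p\in\Sigma\cap\ker G$, then $Df_G(p)=\Pi(p)G$, and the determinant formula for rank-one perturbations gives
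\begin{equation}\label{det}
(\gamma\cdot Bp)\det(z-\Pi(p)G)=z\,\gamma\cdot\adj(z-G)Bp .
\end{equation}

The matrix $G_d$ is $o(h)$. Since $e^{tA}$ is a positivity preserving contraction and $\omega_j^d\ge0$,
\begin{equation}\label{positive}
\begin{gathered}
G_d=G_d^T\text{ is negative semidefinite},\qquad\dim\ker G_d=1,\\
\inf_{t\ge0}\min_{i,j}\,(e^{tG_d})_{ij}\ge-o(1).
\end{gathered}
\end{equation}
In particular, for $k\ge2$ every limit of $G_d/\|G_d\|$ has nonnegative off-diagonal entries.

Fix $\hat c\in C_c^\infty(\Omega)$ with $\hat c=c$ near $M$.

\begin{lemma}\label{l:linear}
We have $\|e_j\|_*+h^{N/4}\|e_j\|_{L^\infty}\le C$, $\|(b-b_j)e_j\|_*\to0$, and $h^{-N/4}\langle c,e_j\rangle\to\gamma_j$. Moreover,
\begin{gather}
\|e^{tA}Qf\|_*\le Ce^{-\delta ht}\|f\|_*,\label{semigroup}\\
h^{-N/4}\big(|\langle c-\hat c,f\rangle|+|\langle A\hat c,f\rangle|\big)\le Ch\|f\|_* .\label{chat}
\end{gather}
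\end{lemma}

\begin{proof}
Apply \eqref{energy} with $l=2$ to the first $k$ eigenfunctions of $A$ to get $\|e^{2\varphi}e_j\|\le C$. Applying $|e^{A/h}f|\le Ce^{h\Delta}|f|$ to them gives the $L^\infty$ bound. Since $\|f\|_*^2\le\|f\|\,\|e^{2\varphi}f\|$, we have $\|e_j-\omega_j^d\|_*\to0$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{L1}
h^{-N/4}\int(1+\varphi^2)|f|\le C\|f\|_* .
\end{equation}
The two limits follow. So does \eqref{chat}, because $|c-\hat c|+|A\hat c|\le Ch(1+\varphi^2)$. Finally, $Q$ is bounded for $\|\cdot\|_*$, and $\|e^{tA}Qf\|\le e^{-\delta ht}\|f\|$. Inserting this in \eqref{energy} with $l=1$ proves \eqref{semigroup}.
\end{proof}

For a solution $u$, put $v=h^{N/4}u$ and $\xi_j=\langle v,e_j\rangle$. In the next result $\epsilon$ may be arbitrarily small compared with $h$.

\begin{proposition}\label{p:red}
Consider solutions with $d\to0$, and numbers $0<\epsilon=\epsilon_d=o(h)$. The relations
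\begin{equation}\label{reduced}
\dist(\xi,\Sigma)=o(1),\qquad\xi'=G_d\xi+\sigma B\xi+o(\epsilon),\qquad\sigma=s_{G_d}(\xi)+o(\epsilon)
\end{equation}
hold in each of the following senses.
\begin{enumerate}
\item[(a)] They hold for large $t$, if $|\sigma|\le\epsilon$ for large $t$.
\item[(b)] They hold on $[0,T]$, uniformly in $T$, if $|\sigma|\le\epsilon$ on $[0,T]$ and, at $t=0$,
\[
\|Qv\|_*=o(\epsilon/h),\qquad G_d\xi=O(\epsilon),\qquad\sigma=s_{G_d}(\xi)+o(\epsilon).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
We integrate three damped linear equations in turn. In (a) the contribution of each initial value disappears as $t\to\infty$. In (b) it has the required size by assumption.

The $L^1$ bound on $u$ and the $L^\infty$ bound on $e_j$ give $|\xi|\le C$. The function $w=Qv$ satisfies
\[
w'=Aw+\sigma Qbv,\qquad\|Qbv\|_*\le o(1)+C\|w\|_* .
\]
Since $\epsilon/h\to0$, Duhamel's formula and \eqref{semigroup} give $\|w\|_*=o(\epsilon/h)$ and $\|Qbv\|_*=o(1)$. The first relation in \eqref{reduced} now follows from $\langle v,\omega_j^d\rangle\ge0$, $\langle c,u\rangle=r_*+o(1)$ and \eqref{L1}. The second follows by projecting \eqref{eq}.

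Next, $y=G_d\xi$ is orthogonal to $\ker G_d$ and satisfies $y'=G_d(y+O(\epsilon))$. Diagonalizing $G_d$, we find $y=O(\epsilon)$. Thus $\xi'=O(\epsilon)$ and $y'=G_d\xi'=o(\epsilon)$. It follows that $s=s_{G_d}(\xi)$ satisfies $s'=o(\epsilon)$.

Finally, put $\hat\sigma=\lambda_d-h^{-N/4}(\langle c,Pv\rangle+\langle\hat c,w\rangle)$. By \eqref{chat} and \eqref{L1}, $\hat\sigma=\sigma+o(\epsilon)$ and
\begin{align*}
\hat\sigma'&=-(\gamma+o(1))\cdot\xi'-h^{-N/4}\big(\langle A\hat c,w\rangle+\sigma\langle\hat c,Qbv\rangle\big)\\
&=-(\gamma\cdot B\xi)(\hat\sigma-s)+o(\epsilon).
\end{align*}
As $\gamma\cdot B\xi\ge\delta$ and $s'=o(\epsilon)$, this gives $\hat\sigma-s=o(\epsilon)$.
\end{proof}

The spectrum is governed by the usual scalar equation for a rank-one perturbation; compare \cite{LCW,LX}. Let $p_d$ be the vector $\xi$ of the steady state. Then $G_dp_d=0$ and $\dist(p_d,\Sigma)=o(1)$. Put
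\[
D_d(z)=z+\int_\Omega c\,z(z-A)^{-1}(bu_d^*),\qquad T_d(z)=\gamma\cdot z(z-G_d)^{-1}Bp_d .
\]

\begin{lemma}\label{l:char}
A number $z$ with $\operatorname{Re}z\ge0$ is an eigenvalue of $\mathcal L_d$ if and only if $z\ne0$ and $D_d(z)=0$. Uniformly for $\operatorname{Re}z\ge0$, $z\ne0$, we have $|T_d(z)|\le C$ and
\[
D_d(z)=(1+o(1))z+T_d(z)+o(1).
\]
\end{lemma}

\begin{proof}
If $\mathcal L_df=0$, pairing with $u_d^*$ gives $\int cf=0$. Then $Af=0$, and so $f=0$. For $z\ne0$, an eigenfunction must be a multiple of $(z-A)^{-1}(bu_d^*)$, which gives the criterion.

Since $\|z(z-G_d)^{-1}\|\le1$, the function $T_d$ is bounded and $P(bu_d^*)$ contributes $T_d(z)+o(1)$ to $D_d(z)$. Let $f=h^{N/4}Q(bu_d^*)$ and $g=(z-A)^{-1}f$. By Lemma~\ref{l:linear}, $\|f\|_*=o(1)$ and $\|g\|_*=o(1/h)$. The remaining contribution is
\[
h^{-N/4}\int\big(z(c-\hat c)g+\hat cf+(A\hat c)g\big)=o(|z|)+o(1).\qedhere
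\]
\end{proof}

\section{Proof of the stability result}\label{s:stab}

We first study the limiting flow. Its matrix may be reducible and may have a two-dimensional kernel, because the peaks can interact on different scales.

If $G$ is a symmetric $3\times3$ matrix with eigenvalues $0>-g_2\ge-g_3$ and null vector $p$, then $\adj(z-G)=z^2I+z(G+(g_2+g_3)I)+g_2g_3pp^T/|p|^2$. Hence
\begin{equation}\label{quadratic}
\begin{gathered}
\gamma\cdot\adj(z-G)Bp=\kappa_0z^2+\kappa_1z+\kappa_2,\qquad\kappa_0=\gamma\cdot Bp,\\
\kappa_1=\gamma\cdot(G+(g_2+g_3)I)Bp,\qquad\kappa_2=g_2g_3\frac{(\gamma\cdot p)(p\cdot Bp)}{|p|^2}.
\end{gathered}
\end{equation}
Suppose that $p\in\Sigma$ and that $G$ has nonnegative off-diagonal entries. Then all entries of $G+(g_2+g_3)I$ are nonnegative, and $Bp\ge(\min b_j)p$ componentwise. So
\begin{equation}\label{kappa1}
\kappa_1\ge(g_2+g_3)r_*\min b_j .
\end{equation}

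\begin{lemma}\label{l:planar}
Let $k\in\{2,3\}$. Let $G$ be symmetric, negative semidefinite and singular, with $\|G\|=1$ and nonnegative off-diagonal entries. Put $\Sigma_0=\Sigma\cap\ker G$ and $\Sigma_1=\Sigma\cap(\ker G)^\perp$.
\begin{enumerate}
\item[(i)] There is $\delta>0$ such that every $C^1$ curve with $|\xi'-f_G(\xi)|\le\delta$ and $\dist(\xi,\Sigma_1)\le\delta$ for large $t$ satisfies $s_G(\xi)\ge\delta$ for large $t$.
\item[(ii)] The set $\Sigma_0$ is asymptotically stable for $f_G$ and attracts every point of $\Sigma\setminus\Sigma_1$.
\item[(iii)] If $\dim\ker G=1$ and $\Sigma_0=\{p\}$, then the eigenvalues of $G\Pi(p)$ on $p^\perp$ have negative real parts.
\end{enumerate}
\end{lemma}

\begin{proof}
The orthogonal projection $E=\lim_{t\to\infty}e^{tG}$ onto $\ker G$ has nonnegative entries. Thus $\Sigma_0\ne\emptyset$, and $\Sigma_1$ consists of the points of $\Sigma$ supported on the indices of the zero columns of $E$. So $\Sigma_1$ is empty, a vertex or an edge. It is forward invariant, because $(\gamma\cdot E\xi)'=s_G\,\gamma\cdot EB\xi$ and $\gamma\cdot EB\xi$ is comparable to $\gamma\cdot E\xi$.

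At an equilibrium $\xi\in\Sigma_1$ we have $s_G(\xi)=-\xi\cdot G\xi/(\xi\cdot B\xi)>0$. Thus $s_G$ has a positive lower bound near the set of these equilibria. The rest of $\Sigma_1$ is covered by finitely many compact intervals without equilibria. Near each interval, a curve as in (i) moves along the edge in a fixed direction with speed bounded below. It therefore passes the interval at most once, in finite time. This proves (i).

Suppose that $G$ has rank one, so $G=-ee^T$ with $|e|=1$. Then
\begin{equation}\label{K}
(e\cdot\xi)'=-K(\xi)\,e\cdot\xi,\qquad K(\xi)=e\cdot\Pi(\xi)e=\frac{\gamma\cdot EB\xi}{\gamma\cdot B\xi},
\end{equation}
and $K>0$ on $\Sigma\setminus\Sigma_1$. If $\Sigma_1\ne\emptyset$, then $\pm e$ is a coordinate vector, and $\Sigma_1$ is the only point where $|e\cdot\xi|$ is maximal. Assertions (ii) and (iii) follow.

It remains to treat $k=3$ and $\Sigma_0=\{p\}$. By \eqref{kappa1}, the quadratic in \eqref{quadratic} has positive coefficients. By \eqref{det}, its roots are the eigenvalues of $\Pi(p)G$ on $\gamma^\perp$, and also those of $G\Pi(p)$ on $p^\perp$. This proves (iii) and shows that $p$ is a sink. The identity
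\begin{equation}\label{pxi}
(p\cdot\xi)'=s_G(\xi)\,p\cdot B\xi
\end{equation}
shows that $p$ is the only equilibrium outside $\Sigma_1$.

We claim that there are no periodic orbits. If $G$ is diagonal, then $s_G$ strictly decreases on nonconstant orbits, by the computation in \eqref{select}. Otherwise, in the open positive cone,
\[
\operatorname{div}\Big(\frac{\gamma\cdot B\xi}{\xi_1\xi_2\xi_3}f_G\Big)
=-\frac1{\xi_1\xi_2\xi_3}\sum_{i\ne j}G_{ij}\xi_j\Big(\frac{\gamma\cdot B\xi}{\xi_i}-\gamma_ib_i+\gamma_ib_j\Big)<0 .
\]
The field is tangent to all planes $\gamma\cdot\xi=\text{const}$, so this is also its divergence within $\Sigma$. Dulac's criterion excludes periodic orbits in the open triangle. Since $\xi_i'\ge-C\xi_i$, a periodic orbit that meets an edge would lie in that edge, which is impossible. This proves the claim.

By (i) and \eqref{pxi}, no orbit outside $\Sigma_1$ has its $\omega$-limit set contained in $\Sigma_1$. Given $\xi\notin\Sigma_1$, we can thus choose $\tilde\xi\in\omega(\xi)\setminus\Sigma_1$. By the Poincar\'e--Bendixson theorem, $\omega(\tilde\xi)$ consists of equilibria. It is not contained in $\Sigma_1$, so it contains the sink $p$. Hence $\omega(\xi)=\{p\}$.
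\end{proof}

The next lemma is purely finite-dimensional. In it, $B$ is any positive diagonal matrix, $\gamma$ is any positive vector, and $d$ merely labels a sequence.

\begin{lemma}\label{l:none}
Let $k\le3$. There is no sequence of matrices $G_d$ satisfying \eqref{positive}, $C^1$ curves $\xi$ and bounded functions $\sigma$ such that $\epsilon=\limsup_{t\to\infty}|\sigma|>0$, \eqref{liminf} holds, and \eqref{reduced} holds for large $t$.
\end{lemma}

\begin{proof}
Suppose that such a sequence exists. We pass to subsequences freely, and all estimates are for large $t$. Put $y=G_d\xi$. As in Proposition~\ref{p:red}, the equation $y'=G_d(y+O(\epsilon))$ gives $y=O(\epsilon)$. By \eqref{reduced},
\begin{equation}\label{y}
\xi'=\Pi(\xi)y+o(\epsilon),\qquad\limsup_{t\to\infty}|y|\ge\epsilon/C .
\end{equation}
Thus $G_d\ne0$ and $k\ge2$. After rescaling time, $\sigma$ and $\epsilon$, we may assume $\|G_d\|=1$. Then $\epsilon\le C$, $G_d\to G$ with $G$ as in Lemma~\ref{l:planar}, and $\xi'=f_G(\xi)+o(1)$.

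If $\limsup_{t\to\infty}\dist(\xi,\Sigma_1)\to0$, then Lemma~\ref{l:planar}(i) contradicts \eqref{liminf}. So $\xi$ is at a fixed distance from $\Sigma_1$ at arbitrarily large times. By Lemma~\ref{l:planar}(ii), $\Sigma_0$ attracts compact subsets of $\Sigma\setminus\Sigma_1$ uniformly. Gronwall's inequality, applied on successive time intervals of a fixed large length, gives $\dist(\xi,\Sigma_0)=o(1)$.

\emph{Case 1: $\dim\ker G=1$.} Here $\xi=p+o(1)$, so $y'=G\Pi(p)y+o(\epsilon)$. Also $p\cdot y=o(\epsilon)$, since $y\perp\ker G_d$. Lemma~\ref{l:planar}(iii) gives $y=o(\epsilon)$, contrary to \eqref{y}. In particular, the lemma holds for $k=2$.

\emph{Case 2: $k=3$ and $G=-ee^T$.} We remove the fast mode and reduce to $k=2$. The eigenvalues of $G_d$ are $0,-g_d,-1$, with $g_d\to0$. Let $e^d\to e$ be unit eigenvectors for $-1$. Write
\[
\xi=\xi^0+\eta e^d,\quad\xi^0\perp e^d,\qquad y=y^0-\eta e^d,\quad y^0=G_d\xi^0 .
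\]
Then $\eta$ and $y^0$ are $O(\epsilon)$, $|y^0|\le Cg_d$, and $(y^0)'=O(g_d\epsilon)$. By \eqref{K} and \eqref{y},
\[
\eta'=-K(\xi)(\eta-\bar\eta)+o(\epsilon),\qquad\bar\eta=e\cdot\Pi(\xi)y^0/K(\xi),
\]
and $K(\xi)\ge\delta$ since $\xi$ is close to $\Sigma_0$. Thus $|\eta|\le Cg_d+o(\epsilon)$, and \eqref{y} implies $\epsilon\le Cg_d\to0$. Now $\bar\eta'=O(\epsilon^2+g_d\epsilon)=o(\epsilon)$. Hence $\eta-\bar\eta=o(\epsilon)$ and $\eta'=o(\epsilon)$. With $E=I-ee^T$, we conclude that
\begin{equation}\label{two}
(\xi^0)'=G_d\xi^0+\sigma EBE\xi^0+o(\epsilon),\qquad E\gamma\cdot(\xi^0)'=o(\epsilon).
\end{equation}

The off-diagonal entries of $-ee^T$ are nonnegative. After a permutation, therefore, $e=(0,\alpha,-\beta)$ with $\alpha,\beta\ge0$. The vectors $(1,0,0)$ and $(0,\beta,\alpha)$ are nonnegative and form an orthonormal basis of $\ker G$. In this basis $EBE$ is positive diagonal and $E\gamma$ is positive. Choose orthonormal bases of $(e^d)^\perp$ that converge to it. In these bases the restriction of $G_d$ satisfies \eqref{positive}, and by \eqref{two} the coordinates of $\xi^0$ satisfy \eqref{reduced} with the same $\sigma$. This contradicts the case $k=2$.
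\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:stable}]
Suppose that, along a sequence $d\to0$, there are solutions with $\epsilon=\limsup_{t\to\infty}|\sigma|>0$. By Lemma~\ref{l:small}, $\epsilon=o(h)$. Proposition~\ref{p:red}(a), applied with $2\epsilon$, then contradicts Lemma~\ref{l:none}. So for small $d$ every solution satisfies $\sigma(t)\to0$. By \eqref{eq} and the spectral gap of $A$ at fixed $d$, the component of $u$ orthogonal to $u_d^*$ tends to zero. Since $\langle c,u\rangle\to\lambda_d$, we get $u\to u_d^*$ in $L^2$, and then uniformly by parabolic regularity.

Suppose next that $\mathcal L_d$ has an eigenvalue $z=z_d$ with $\operatorname{Re}z\ge0$ along a sequence $d\to0$. By Lemma~\ref{l:char}, these numbers are bounded, and we may assume $z\to z_0$ and $p_d\to p\in\Sigma$. If $z_0\ne0$, then $G_d\to0$ gives $z_0=-\gamma\cdot Bp<0$, which is impossible. Hence $z\to0$ and $T_d(z)\to0$.

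We finish by showing that $|T_d|\ge\delta$ for $\operatorname{Re}z\ge0$, $z\ne0$. For $k=1$, $T_d=\gamma\cdot Bp_d$. For $k=2$, $T_d=(\kappa_0z+\kappa g_2)/(z+g_2)$, where $\kappa_0=\gamma\cdot Bp_d$ and $\kappa=(\gamma\cdot p_d)(p_d\cdot Bp_d)/|p_d|^2$ have positive limits. The bound is clear in both cases. For $k=3$, use \eqref{quadratic} for $G_d$ and $p_d$ to write
\[
T_d(z)=\frac{n(z)}{z+g_2+g_3+g_2g_3/z},\qquad n(z)=\kappa_0z+\kappa_1+\kappa_2/z .
\]
The numbers $\kappa_0$, $\kappa_1/g_3$ and $\kappa_2/(g_2g_3)$ lie between positive constants. For $\kappa_1$ this follows from \eqref{kappa1}, applied to the limits of $G_d/g_3$. Thus $|n|\ge\operatorname{Re}n\ge\delta g_3$. The smaller of $|\kappa_0z|$ and $|\kappa_2/z|$ is at most $\sqrt{\kappa_0\kappa_2}\le Cg_3$, so the larger is at most $|n|+Cg_3\le C|n|$. Every term of the denominator is therefore bounded by $C|n|$.
\end{proof}

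\section{Instability and chaos for four maximum points}\label{s:chaos}

We first find a chaotic flow of the form \eqref{field} with $k=4$. We then construct coefficients that produce it, and return to \eqref{model} by Proposition~\ref{p:red}(b).

\subsection{A horseshoe for the reduced flow}

Call a locally Lipschitz vector field $f$ on $\R^3$ \emph{robustly chaotic} if there are a closed ball $\mathcal K$, a path $z_0:[0,1]\to\operatorname{int}\mathcal K$, and $\delta,T_0>0$ with the following property. Let $z:[0,\infty)\times[0,1]\to\R^3\cup\{\infty\}$ be continuous, and $C^1$ in $t$ where it is finite. Assume that
\[
|z(0,\varsigma)-z_0(\varsigma)|\le\delta,\qquad|\partial_tz-f(z)|\le\delta\ \text{ whenever }z\in\mathcal K .
\]
Then, for each $n$, there are $2^n$ curves $z(\cdot,\varsigma)$ that stay in $\mathcal K$, any two of which are more than $\delta$ apart at some time in $[0,nT_0]$.

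This property is inherited by every field sufficiently close to $f$ in $C(\mathcal K)$. Below, $X^\pm=\max\{\pm X,0\}$.

\begin{lemma}\label{l:shoe}
There are $q_0,q_1>0$ for which the following system is robustly chaotic:
\begin{equation}\label{pwl}
X'=Y+q_1X^-,\qquad Y'=Z+q_0X^-,\qquad Z'=1-X^+ .
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1: a homoclinic orbit.} In $X\ge0$ the system is $X'''=1-X$. The equilibrium $(1,0,0)$ has eigenvalues $-1$ and $e^{\pm i\pi/3}$. The function $s=X-1-Y+Z$ satisfies $s'=-s$ there, so the unstable plane is $s=0$.

The forward orbit of $(0,1,-1)$ has $X=1-e^{-t}$ and tends to the equilibrium. The point $(0,-2,-1)$ lies on the unstable plane, and its backward orbit has
\[
X(-t)=1+2e^{-t/2}\sin\big(\tfrac{\sqrt3}2t-\tfrac\pi6\big)>0\qquad(t>0).
\]
Indeed, the sine exceeds $-\frac12$ for $0<t\le4$, and $2e^{-2}<1$. This orbit is transverse to $X=0$. So the backward orbits of nearby points of the line $X=s=0$ also stay in $X>0$ and tend to the equilibrium.

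We join these two pieces through $X<0$. Take $q_1=2\mu\Lambda$ and $q_0=(1+\mu^2)\Lambda^2$. While the backward orbit of $(0,1,-1)$ remains in $X\le0$, it satisfies
\[
X''+q_1X'+q_0X=Z=t-1,\qquad X(0)=0,\quad X'(0)=1 .
\]
For this linear problem, $\Lambda X(t/\Lambda)\to e^{-\mu t}\sin t$ in $C^1_{\rm loc}$ as $\Lambda\to\infty$, locally uniformly in $\mu$. Hence the previous crossing of $X=0$ is transverse, depends continuously on $\mu$, and tends to $(0,-e^{\mu\pi},-1)$. At that point $s=e^{\mu\pi}-2$. For large $\Lambda$, the intermediate value theorem gives $\mu$ near $(\log2)/\pi$ for which the crossing lies on $s=0$, close to $(0,-2,-1)$. We obtain a homoclinic orbit that crosses $X=0$ twice, both times transversally.

\textbf{Step 2: the return map.} Choose a complex affine coordinate $w$ with $w'=e^{i\pi/3}w$ in $X\ge0$. Rescale $w$ and $s$ so that $\{|w|\le e^2,\ |s|\le1\}\subset\{X>0\}$ and the homoclinic orbit passes through $(w,s)=(1,0)$ and $(0,1)$. The passage from the cylinder $|w|=1$ to the plane $s=1$ along this orbit is a composition of three smooth local diffeomorphisms. It sends $(e^{i\vartheta},s)$ to
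\[
w=w_0\vartheta+O(\vartheta^2+|s|),\qquad w_0\ne0 .
\]
If $w\ne0$, the linear flow brings $(w,1)$ back to the cylinder after time $-2\log|w|$, at the point
\[
\vartheta_1=\arg w-\sqrt3\log|w|\pmod{2\pi},\qquad s_1=|w|^2 .
\]
For a large integer $L$ and $i=0,1$, consider the disjoint compact intervals
\[
J_i=\big\{\vartheta>0:\big|\arg w_0-\sqrt3\log|w_0\vartheta|-2\pi(L+i)\big|\le\tfrac12\big\}.
\]
Their points are comparable to $\varrho=\max J_0$, and $\varrho\to0$ as $L\to\infty$. For $\vartheta\in J_i$ and $|s|\le\varrho^{3/2}$, we get $s_1=O(\varrho^2)$ and $|\vartheta_1|\le\frac12+O(\varrho^{1/2})$. Moreover $\vartheta_1=\frac12+O(\varrho^{1/2})$ at the left endpoint of $J_i$, and $\vartheta_1=-\frac12+O(\varrho^{1/2})$ at the right endpoint.

Fix $L$ large. Use flow-box coordinates $(t,\vartheta,s)$, $|t|<3$, for the point reached from $(e^{i\vartheta},s)$ in time $t$. Put
\[
\mathcal N=\{|t|<1,\ |\vartheta|<1,\ |s|<\varrho^{3/2}\},\qquad
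\mathcal R=\overline{\mathcal N}\cap\{\vartheta\in J_0\cup J_1\}.
\]
Let $T$ be the time needed to complete the above return. It is continuous on a neighborhood of $\{|t|\le2,\ \vartheta\in J_0\cup J_1,\ |s|\le\varrho^{3/2}\}$, exceeds $2$ there, and decreases at unit rate along the flow. The return sends $\mathcal R$ to a compact subset of $\mathcal N$. It sends the sides of $\mathcal R$ over the left endpoints into $\vartheta>\frac14$, and those over the right endpoints into $\vartheta<-\frac14$.

\textbf{Step 3: approximate orbits.} Let $\mathcal K$ contain $\overline{\mathcal N}$ and all these return trajectories in its interior. Let $T_0=\max_{\mathcal R}T$, and let $z_0$ parametrize the segment $t=s=0$, $|\vartheta|\le\frac12$. Consider a family $z$ as in the definition. Put $t_0=0$, and $t_{l+1}=t_l+T(z(t_l))$ as long as $z(t_l)\in\mathcal R$. For small $\delta$, Gronwall's inequality shows that the curve stays in $\mathcal K$ on $[t_l,t_{l+1}]$, and that the passage from $z(t_l)$ to $z(t_{l+1})$ has the mapping properties just stated.

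Fix $(i_l)_{l\ge0}$ in $\{0,1\}$. Suppose that, on a compact interval of parameters $\varsigma$, the time $t_l$ is continuous, $z(t_l)\in\mathcal N$, and $\vartheta(z(t_l))$ covers $[-\frac14,\frac14]$. Some subinterval is mapped onto $J_{i_l}$, with its endpoints going to the two endpoints. On that subinterval the same assumptions hold for $l+1$. By induction and compactness, some curve of the family has $z(t_l)\in\mathcal R$ and $\vartheta(z(t_l))\in J_{i_l}$ for all $l$.

Suppose that two such curves $z,\tilde z$ stay within $\delta$ of each other on $[0,nT_0]$. Assume inductively that $|\tilde t_l-t_l|\le1$ for some $l<n$, and say $\tilde t_l\ge t_l$. Then $\tilde z(\tilde t_l)$ is within $C\delta$ of the point reached from $z(t_l)$ by the exact flow in time $\tilde t_l-t_l$. For small $\delta$, uniform continuity of $\vartheta$ and $T$ gives $\tilde i_l=i_l$ and $|\tilde t_{l+1}-t_{l+1}|\le1$. Thus the first $n$ symbols agree. The $2^n$ different initial words give the required curves.
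\end{proof}

\begin{lemma}\label{l:matrix}
Let $k=4$. There are a positive diagonal matrix $B$, a positive vector $\gamma$, and a symmetric tridiagonal matrix $W$ with positive entries on its three diagonals, with the following properties.
\begin{enumerate}
\item[(i)] A diffeomorphism $\mathcal Z$ from the relative interior $\Sigma^\circ$ of $\Sigma$ onto $\R^3$ carries $f_W$ to a robustly chaotic field.
\item[(ii)] The field $f_W$ has an unstable hyperbolic equilibrium in $\Sigma^\circ$.
\end{enumerate}
Both properties persist under small changes of $W$, and under multiplication of $B$, $\gamma$ or $r_*$ by positive numbers.
\end{lemma}

\begin{proof}
Take $q_0,q_1$ from Lemma~\ref{l:shoe}. For small $\alpha,g>0$, let
\[
G=\begin{pmatrix}0&g^4&0&0\\ g&-g&g^4&0\\0&g&-g&g^4\\0&0&g&-g\end{pmatrix},\qquad
\begin{aligned}B&=\diag(1,\alpha q_0g,\alpha q_1g^2,\alpha g^3),\\ \gamma&=(g^3,g^4,g^4,1).\end{aligned}
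\]
Since $f_G$ is homogeneous of degree one, we may assume $r_*=\sum\gamma_j$. Define $y$ and $\mathcal Z(\xi)=(X,Y,Z)$ by
\begin{gather*}
\log\xi_1=y,\qquad\log\xi_2=g(\alpha q_0y-Z),\\
\log\xi_3=g^2(\alpha q_1y-Y),\qquad\log\xi_4=g^3(\alpha y+1-X).
\end{gather*}
For fixed $(X,Y,Z)$, the quantity $\gamma\cdot\xi$ has positive derivative in $y$ and runs from $0$ to $\infty$. So $\mathcal Z:\Sigma^\circ\to\R^3$ is a diffeomorphism. The term $s_G$ cancels from the derivative of $\log\xi_j-b_j\log\xi_1$. In the new coordinates the flow is
\begin{gather*}
X'=\frac{1-\xi_3/\xi_4}{g^2}+O(g),\qquad Y'=\frac{1-\xi_2/\xi_3}{g}+O(g),\\
Z'=1-\frac{\xi_1}{\xi_2}+O(g),
\end{gather*}
and the constraint is $e^y-1+g(\xi_2+\xi_3-2)+g^{-3}(\xi_4-1)=0$. All these expressions extend smoothly to $g=0$. Hence, as $g\to0$, the field converges in $C^1_{\rm loc}$ to
\begin{equation}\label{smooth}
X'=Y-\alpha q_1y,\quad Y'=Z-\alpha q_0y,\quad Z'=1-e^y,\qquad e^y+\alpha y=X .
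\end{equation}
As $\alpha\to0$, we have $e^y\to X^+$ and $\alpha y\to-X^-$ locally uniformly, so \eqref{smooth} tends to \eqref{pwl}. The equilibrium $(1,0,0)$ of \eqref{smooth} has characteristic equation
\[
(1+\alpha)z^3+\alpha q_1z^2+\alpha q_0z+1=0,
\]
whose roots tend to $-1$ and $e^{\pm i\pi/3}$. Choosing first $\alpha$ and then $g$ small gives (i) and (ii) for $f_G$.

A positive diagonal change of variables $\xi\mapsto D\xi$ replaces $(G,B,\gamma)$ by $(DGD^{-1},B,D^{-1}\gamma)$, and we can choose $D$ to make the first matrix symmetric. Adding a multiple of $B$ to that matrix does not change the field, so its diagonal can be made positive. Scaling $B$ or $\gamma$ does not change the field either. The remaining assertions follow from homogeneity and from the openness of (i) and (ii).
\end{proof}

\subsection{Construction of the coefficients}

Fix $W,B,\gamma$ as in Lemma~\ref{l:matrix}, scaled so that all $b_j>N-1$. Consider coefficients that satisfy (H) with $m=4$ and $\Gamma_1=\dots=\Gamma_4=1$, and that have the data $B,\gamma$. We say that they \emph{realize} a symmetric matrix $W'$ along a family $d\to0$ if, for some $S>0$ and some adapted bases,
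\begin{equation}\label{realize}
G_d/\tau\to W'+\nu B,\qquad\tau=h^{1/2}e^{-S/h}.
\end{equation}
Here $\nu$ is the unique number for which the largest eigenvalue of $W'+\nu B$ is zero. Write $A^0=d\Delta-V+hb$.

\begin{lemma}\label{l:quasi}
Suppose that $\zeta_1,\dots,\zeta_4\in D(A)$ are real and satisfy
\[
\|\zeta_j-\omega_j^d\|\to0,\qquad\|A^0\zeta_j\|^2=o(h\tau),\qquad\langle A^0\zeta_i,\zeta_j\rangle=\tau(W'_{ij}+o(1)).
\]
Then \eqref{realize} holds.
\end{lemma}

\begin{proof}
By the harmonic approximation, $A^0$ has four eigenvalues of size $o(h)$, and the others are at most $-\delta h$. Let $P^0,Q^0$ be the corresponding projections. Then $\|Q^0\zeta_j\|\le C\|A^0\zeta_j\|/h$, so
\[
\langle A^0P^0\zeta_i,P^0\zeta_j\rangle=\langle A^0\zeta_i,\zeta_j\rangle+o(\tau).
\]
The Gram matrix of the $P^0\zeta_j$ tends to $I$. Thus the largest eigenvalue of $A^0$ is $O(\tau)$. That of $A=A^0+(\theta_d-h)b$ is zero, so $\theta_d-h=O(\tau)$. We can now repeat the computation with $A$ and orthonormalize the $P\zeta_j$. This gives $G_d=\tau W'+(\theta_d-h)B+o(\tau)$, and necessarily $(\theta_d-h)/\tau\to\nu$.
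\end{proof}

\begin{proposition}\label{p:realize}
There are positive smooth coefficients with the following properties.
\begin{enumerate}
\item[(i)] On any given smooth bounded domain, they realize, along a sequence $d\to0$, a tridiagonal matrix as close to $W$ as we wish.
\item[(ii)] On a suitable smooth bounded domain of any dimension $N\ge2$, they realize $W$ as $d\to0$.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Step 1: exactly solvable wells.} Write $x=(y,x')\in\R\times\R^{N-1}$, and let $x_j=(j-\frac12,0)$ for $1\le j\le4$. Put $L_j(y)=y+j+2$ for $0\le j\le5$, and define
\[
n_j^2=\frac{\pi^{N/2}L_j(j-\frac12)^2}{(b_j-N+1)^{1/2}},\qquad
C_j=\frac{n_jn_{j+1}W_{j,j+1}}{2\pi^{(N-1)/2}}\quad(1\le j\le3),
\]
with $n_j>0$ and $C_0=C_4=1$. For $1\le j\le4$, choose a smooth function $F_j$ with $F_j'>0$ on a neighborhood of $[j-1,j]$, such that
\[
F_j=-C_{j-1}\frac{L_j}{L_{j-1}}\ \text{ near }j-1,\qquad F_j=C_j\frac{L_j}{L_{j+1}}\ \text{ near }j,
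\]
and such that $F_j=0$ and $F_j'=(b_j-N+1)L_j^2$ at $j-\frac12$. Put
\[
\phi_j(y)=\int_{j-1/2}^yF_jL_j^{-2}.
\]
On each half of the cell the admissible functions $F_j$ form a convex set, and the integral over that half can be made arbitrarily small. We may therefore arrange that $\phi_j(j-1)=\phi_j(j)=S/2$ for all $j$, with one small $S\in(0,\frac14)$.

Near $y=j$, for $1\le j\le3$, we have
\begin{equation}\label{match}
\phi_j'=-\phi_{j+1}'=\frac{C_j}{L_jL_{j+1}},\quad\phi_j+\phi_{j+1}=S,\quad
\frac{F_j'}{L_j^2}=\frac{F_{j+1}'}{L_{j+1}^2}=\frac{C_j}{L_j^2L_{j+1}^2}.
\end{equation}
Hence, for some $\delta_0\in(0,\frac14)$, the formulas
\[
V=\phi_j'(y)^2+|x'|^2,\qquad b=\frac{F_j'(y)}{L_j(y)^2}+N-1
\]
on the slabs $j-1-\delta_0\le y\le j+\delta_0$ agree on the overlaps. They define smooth functions on $\mathcal C=[-\delta_0,4+\delta_0]\times\{|x'|\le1\}$. Extend them smoothly to $\R^N$, with $b>0$ everywhere and $V>0$ except at the four points $x_j$. Then $b(x_j)=b_j$ and $\Gamma_j=1$. Once $\Omega$ and $b$ are final, we take $a=r_*b-V$ with $r_*$ so large that $a>0$, and we choose a smooth $c>0$ whose values at the $x_j$ give $\gamma$.

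Put
\[
\psi_j=L_je^{-\phi_j/h},\qquad\Phi_j=\phi_j+\tfrac12|x'|^2,\qquad\Psi_j=L_je^{-\Phi_j/h}.
\]
Since $L_j''=0$ and $(L_j^2\phi_j')'=F_j'$, we have $A^0\Psi_j=0$ in the $j$-th slab of $\mathcal C$, \emph{for every} $h$. Let $\chi_j$ be a smooth function of $\Phi_j$ in that slab, equal to $1$ for $\Phi_j\le S/2+\delta_1$ and to $0$ for $\Phi_j\ge S/2+2\delta_1$. For small $\delta_1>0$, the function $U_j=\chi_j\Psi_j$ extends smoothly by zero. By Laplace's method, $\|U_j\|^2=h^{N/2}(n_j^2+o(1))$, and $U_j/\|U_j\|-\omega_j^d\to0$ in $L^2$.

The residual $A^0U_j$ is $O(e^{-(S/2+\delta_1)/h})$ and is supported where $\Phi_j\ge S/2+\delta_1$. Call a quantity \emph{negligible} if it is $O(e^{-(S+\delta)/h})$ for some $\delta>0$. Then $\|A^0U_j\|^2$ and $\langle A^0U_j,U_j\rangle$ are negligible. So are $U_{j+1}A^0U_j$ on $y<j$ and $U_jA^0U_{j+1}$ on $y>j$. Up to negligible terms, Green's formula on $y>j$ and \eqref{match} give
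\begin{equation}\label{offdiag}
\begin{aligned}
\langle A^0U_j,U_{j+1}\rangle&=h^2\int_{y=j}(U_j\partial_yU_{j+1}-U_{j+1}\partial_yU_j)\,dx'\\
&=(2C_jh-h^2)(\pi h)^{(N-1)/2}e^{-S/h}.
\end{aligned}
\end{equation}
After normalization this is $\tau(W_{j,j+1}+o(1))$. Nonadjacent supports are disjoint. It remains to create the diagonal entries.

\textbf{Step 2: proof of (ii).} We let the boundary reflect each $U_j$ at the level $S/2$. Let
\[
\mathcal E=\bigcup_j\{j-1\le y\le j,\ \Phi_j\le S/2\},\qquad z_j=(j-\tfrac12,\sqrt S,0,\dots,0)\in\partial\mathcal E .
\]
Given $\varkappa_j>0$, choose a smooth domain $\Omega\subset\mathcal C$ that contains $\mathcal E\setminus\{z_1,\dots,z_4\}$ and coincides near $z_j$ with
\[
\{\Phi_j<S/2+\varkappa_j|x-z_j|^2\}.
\]
For instance, remove four small obstacles from a smooth neighborhood of $\mathcal E$. Near $z_j$ we have $\partial_\nu\Phi_j>0$. The method of characteristics thus gives a second smooth local solution $\Phi_j^R$ of $|\nabla\Phi_j^R|^2=V$, with $\Phi_j^R=\Phi_j$ and $\partial_\nu\Phi_j^R=-\partial_\nu\Phi_j$ on $\partial\Omega$. In a neighborhood of $z_j$ in $\overline\Omega$,
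\[
\Phi_j^R\ge S/2+\delta\big(\dist(x,\partial\Omega)+|x-z_j|^2\big).
\]
Take $\delta_1$ so small that $\operatorname{supp}U_j$ meets $\partial\Omega$ only in this neighborhood. Choose a smooth amplitude $\alpha_j$, independent of $h$ and supported there, away from the other $U_i$, with $\alpha_j=\chi_jL_j$ and $\partial_\nu\alpha_j=-\partial_\nu(\chi_jL_j)$ on $\partial\Omega$. Then $R_j=\alpha_je^{-\Phi_j^R/h}$ satisfies
\[
R_j=U_j,\qquad\partial_\nu R_j=-\partial_\nu U_j\quad\text{on }\partial\Omega,
\]
so $U_j+R_j\in D(A)$. The lower bound on $\Phi_j^R$ and the eikonal equation give
\[
\|R_j\|^2=O(h^{N/2}\tau),\qquad\|A^0R_j\|^2=O(h^{2+N/2}\tau),
\]
where $A^0$ acts as a differential expression. Green's formula and Laplace's method now yield
\begin{align*}
\langle A^0(U_j+R_j),U_j+R_j\rangle&=-2h^2\int_{\partial\Omega}U_j\partial_\nu U_j+o(h^{N/2}\tau)\\
&=h^{N/2}\tau\Big(2\sqrt S\,L_j(j-\tfrac12)^2\Big(\frac\pi{2\varkappa_j}\Big)^{\frac{N-1}2}+o(1)\Big).
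\end{align*}
As $N\ge2$, we can choose $\varkappa_j$ to make the constant equal to $n_j^2W_{jj}$. The leading terms of the norms and of \eqref{offdiag} are unchanged. Lemma~\ref{l:quasi}, applied to the normalized functions $U_j+R_j$, proves (ii).

\textbf{Step 3: proof of (i).} A dilation changes $d$ and $c$ only by constant factors, so we may assume $\mathcal C\subset\Omega$. Fix points
\[
j-\tfrac12<y_j<y_j'<y_j''<j-\delta_0 .
\]
Let $\mathcal X$ be the set of smooth functions $\beta(y)$ supported in $\bigcup_j[y_j',y_j'']$ with $\|\beta\|_\infty<\beta_0$, where $\beta_0>0$ is small. This is an open subset of a Fr\'echet space. We replace $b$ by $b+\beta$ and keep $V$.

Let $\mu_j$ solve $h(\psi_j^2\mu_j')'=-\beta\psi_j^2\mu_j$ on $[y_j,j+\delta_0]$, with $\mu_j=1$ for $y\ge y_j''$. Then $\Psi_j\mu_j$ is annihilated by the new operator $A^0$, and
\[
\mu_j'(y)=\frac1{h\psi_j(y)^2}\int_y^{y_j''}\beta\psi_j^2\mu_j .
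\]
Since $\phi_j'\ge\delta$ on $[y_j,y_j'']$, we get $|\mu_j'|\le C\beta_0\|\mu_j\|_\infty$. Thus $|\mu_j-1|+|\mu_j'|\le C\beta_0\le\frac12$, uniformly in $h$. Put
\[
\Delta_j(\beta,h)=h\int_{y_j'}^{y_j''}\beta\psi_j^2\mu_j,\qquad\Delta_j^*=\pi^{-(N-1)/2}n_j^2W_{jj}.
\]

Let $\mathcal X_n$ be the set of $\beta\in\mathcal X$ for which some $h<1/n$ satisfies
\[
|h^{-1}e^{S/h}\Delta_j(\beta,h)-\Delta_j^*|<1/n\qquad(1\le j\le4).
\]
This set is open, and we claim that it is dense. Functions that vanish near every $y_j'$ are dense in $\mathcal X$. Let $\beta$ vanish on each $[y_j',y_j'+2\iota]$, where $y_j'+2\iota<y_j''$. Add $\sum t_j\beta_j$, where $0\le\beta_j\not\equiv0$ is smooth and supported in $[y_j',y_j'+\iota]$. The number $\Delta_j$ depends continuously on $t_j$ and not on the other parameters. If $t_j=\pm t_*$, with $t_*>0$ fixed and arbitrarily small, then
\[
\pm\Delta_j\ge\delta t_*he^{-2\phi_j(y_j'+\iota)/h}-Che^{-2\phi_j(y_j'+2\iota)/h}.
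\]
Since $\phi_j(y_j'+\iota)<\phi_j(y_j'+2\iota)<S/2$, we have $\pm h^{-1}e^{S/h}\Delta_j\to\infty$ as $h\to0$. The intermediate value theorem in each $t_j$ proves the claim. By Baire's theorem there is one $\beta\in\mathcal X$ for which $h^{-1}e^{S/h}\Delta_j\to\Delta_j^*$ for all $j$ along a sequence $h\to0$.

Let $\tilde\chi_j$ rise smoothly from $0$ to $1$ inside $(y_j,y_j')$. Define $\tilde\mu_j$ by $\tilde\mu_j'=\tilde\chi_j\mu_j'$ and $\tilde\mu_j=1$ for $y\ge y_j''$. For $y\le y_j$ it equals a constant $\mu_j^0=1+O(\beta_0)$. On $[y_j,y_j']$ we have $h^2\psi_j^2\mu_j'=\Delta_j$. Apart from the cutoff term of Step~1, the residual of $U_j\tilde\mu_j$ is therefore
\[
\chi_j\Delta_j\tilde\chi_j'\psi_j^{-1}e^{-|x'|^2/(2h)} .
\]
Along the chosen sequence its squared norm is negligible, because $\phi_j(y_j')<S/2$. Its inner product with $U_j\tilde\mu_j$ is $\Delta_j(\pi h)^{(N-1)/2}(\mu_j^0+o(1))$. The norm of $U_j\tilde\mu_j$ is $h^{N/4}(n_j\mu_j^0+o(1))$, and \eqref{offdiag} is multiplied by $\mu_{j+1}^0$. Pass to a subsequence on which the $\mu_j^0$ converge. Lemma~\ref{l:quasi} then applies with a tridiagonal matrix $W'=W+O(\beta_0)$.
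\end{proof}

\subsection{Return to the equation}

\begin{proof}[Proof of Theorem~\ref{t:chaos}]
Take the coefficients of Proposition~\ref{p:realize}, with a realized matrix $W'$ for which Lemma~\ref{l:matrix} still holds. Let $d\to0$ along the corresponding family. Then $G_d/\tau\to G=W'+\nu B$, and $f_G=f_{W'}$.

Let $p\in\Sigma^\circ$ be the equilibrium in Lemma~\ref{l:matrix}(ii). It is a positive null vector of $W'+s_{W'}(p)B$. By the Perron--Frobenius theorem, $s_{W'}(p)=\nu$ and $\ker G=\R p$. Thus $p_d\to p$, and Lemma~\ref{l:char} gives
\[
D_d(\tau z)\to\gamma\cdot z(z-G)^{-1}Bp
\]
locally uniformly in $\operatorname{Re}z>0$. The limit is not identically zero, and by \eqref{det} it has a zero in this half-plane. By Hurwitz's theorem, $u_d^*$ is linearly unstable for small $d$.

Let $\mathcal K,z_0,\delta,T_0$ belong to the robustly chaotic field in Lemma~\ref{l:matrix}(i), and put $\xi^0=\mathcal Z^{-1}\circ z_0$. Consider the path of positive initial data
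\[
u_0^\varsigma=\mu(\varsigma)h^{-N/4}e^{A/h^3}\sum_j\xi_j^0(\varsigma)\omega_j^d,\qquad0\le\varsigma\le1,
\]
where $\mu(\varsigma)>0$ is chosen so that $\sigma(0)=\tau s_G(\xi^0(\varsigma))$. We have $G_d/h^3\to0$. Together with Lemma~\ref{l:linear}, this gives, uniformly in $\varsigma$,
\[
\mu\to1,\qquad\xi(0)=\xi^0+o(1),\qquad\|Qv(0)\|_*\le Ce^{-1/(Ch^2)}=o(\tau).
\]
Put $\epsilon=(1+2\max_\Sigma|s_G|)\tau$. As long as $|\sigma|\le\epsilon$, Proposition~\ref{p:red}(b) applies and gives $|\sigma|\le\frac23\epsilon$ for small $d$. By continuity, these estimates hold for all time. Hence, uniformly in $t\ge0$ and $\varsigma$,
\[
\dist(\xi,\Sigma)=o(1),\qquad\tau^{-1}\xi'=f_G(\xi)+o(1).
\]

Extend $\mathcal Z$ continuously to the plane $\gamma\cdot\xi=r_*$ by the value $\infty$ outside $\Sigma^\circ$. For small $d$, the family
\[
z(t,\varsigma)=\mathcal Z\Big(\frac{r_*\xi(t/\tau)}{\gamma\cdot\xi(t/\tau)}\Big)
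\]
satisfies the conditions in the definition of robust chaos. Fix such a $d$.

Let $\mathcal S_t$ be the semiflow of \eqref{model}, and let $\mathcal Y$ be the closure in $C(\overline\Omega)$ of the forward orbits of the $u_0^\varsigma$. This set is forward invariant. It is compact by the $L^1$ bound and parabolic regularity, and $\langle c,u\rangle\ge r_*/2$ on it. The map that sends $(t,u)\in[0,1]\times\mathcal Y$ to the $z$-coordinate of $\mathcal S_tu$ in the sphere $\R^3\cup\{\infty\}$ is uniformly continuous. So there is $\delta'>0$ such that, for every $n$, the $2^n$ separated curves give $2^n$ points of $\mathcal Y$ whose orbits are pairwise $\delta'$-separated at some integer time in $[0,nT_0/\tau]$. Consequently,
\[
h_{\rm top}(\mathcal S_1|_{\mathcal Y})\ge\frac{\tau\log2}{T_0}>0 .
\]
The compact invariant set $\bigcap_{t\ge0}\mathcal S_t\mathcal Y$ carries every $\mathcal S_1$-invariant probability measure on $\mathcal Y$. By the variational principle it has the same entropy. Its elements are positive by the strong maximum principle. Thus \eqref{model} is chaotic.
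\end{proof}

\end{document}
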